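\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lb}{\underline L}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Global smooth Euler flows of large amplitude]
{Global smooth solutions to the 3D compressible Euler equations with large amplitude and no vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that the 3D isentropic Euler equations of polytropic gases have global smooth solutions of arbitrarily large amplitude in the whole space, with the density lying between two positive constants. Global existence is first shown for a class of spherically symmetric data with a slowly decaying tail. There is no restriction on the ratio of the largest to the smallest density, nor on the steepness of outgoing rarefaction waves. For instance, a gas at rest with density $1+H(1+|x|^2)^{-\mu/2}$ never forms a shock, where $\mu>0$ depends only on the adiabatic exponent and $H$ is arbitrarily large. For logarithmic tails, we then show that these solutions are globally stable under compactly supported irrotational perturbations without any symmetry.
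\end{abstract}

\maketitle

\begin{quote}
{\bf Keywords:} Compressible Euler equations, large data, global smooth solution, rarefaction, nonlinear stability
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{The problem and the main results}

Consider the 3D isentropic Euler equations of polytropic gases
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\p_t\rho+\Div(\rho u)=0,\\
&\p_t(\rho u)+\Div(\rho u\otimes u)+\nabla(\rho^\gamma/\gamma)=0,\\
&(\rho,u)(0,x)=(\rho_0,u_0)(x),
\end{aligned}
\right.
\end{equation}
where $x\in\R^3$, $\gamma>1$, and $\rho$, $u$ are the density and the velocity. Set $\kappa=\frac{\gamma-1}2$ and $\sigma=\log\rho$. The sound speed is $c=\rho^\kappa$.

When the data differ from a constant non-vacuum state only on a compact set, singularities are to be expected. Sideris \cite{Si1} proved finite time breakdown under a sign condition, and Christodoulou and Miao \cite{CM} described the formation of shocks. Recently, Klainerman, Wang, Yang and Yu \cite{KWYY} showed that every nontrivial compactly supported irrotational profile produces a shock once its amplitude is small enough. For large spherically symmetric data with a positive density at infinity, global solutions are known in the weak sense \cite{CW}.

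When vacuum is allowed, a fast expansion can prevent shocks. This was shown by Serre \cite{Se} and Grassin \cite{Gr} for small densities, and by Sideris \cite{Si2} and Had\v zi\'c and Jang \cite{HJ} for a gas surrounded by vacuum. Chen, El-Katri, Hu and Shen \cite{CEHS} obtained large rarefactive solutions with spherical symmetry, and El-Katri \cite{EK} gave a lower bound for the lifespan of perturbations of large rarefactive flows. The flows in \cite{CEHS} are supersonic, so they cannot contain a center with positive density.

When the density has a positive lower bound, much less is known. Wang \cite{Wa} constructed global irrotational solutions outside a sound cone, and Yu \cite{Yu} constructed small future-global solutions from their asymptotic profiles. The closest result to ours is due to Abbrescia, Speck and Yu \cite{ASY}. They proved global existence in the whole space-time for small spherically symmetric perturbations of a constant state, provided that the density has a $1/r$ tail of a suitable sign. They identified the rarefaction created by the tail as the stabilizing mechanism, and they expect that the symmetry can be removed.

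Two questions thus arise:

\smallskip
{\bf Problem (A)} Does \eqref{euler} have global smooth solutions of large amplitude in the whole space, with the density bounded above and away from zero?

\smallskip
{\bf Problem (B)} If so, do they survive perturbations without symmetry?
\smallskip

We answer both questions affirmatively, the second one for irrotational perturbations. Let $r=|x|$ and $\omega=x/r$. For a spherically symmetric flow with $u=v(t,r)\omega$, set
\begin{equation}\label{AB}
M=\frac vc,\qquad m=\frac Mr,\qquad A=\frac{\Div u}{c}+\p_r\sigma,\qquad B=\frac{\Div u}{c}-\p_r\sigma .
\end{equation}
Here $A$ and $B$ measure the outgoing and the incoming waves, and positive values correspond to rarefaction. With the constants
\[
a=\frac{1+\kappa}2,\qquad b=\frac{1-\kappa}2,\qquad d=\kappa-b,
\]
we also define
\begin{equation}\label{F}
F=2\p_r(rB)+B-A+r\big\{A(m+dB)-aB^2+4mB-6m^2\big\}.
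\end{equation}
For a gas at rest, $F=-2r\Delta c/(\kappa c)$, so that $F\ge0$ means that the sound speed is superharmonic.

The data are measured against a weight
\begin{equation}\label{weight}
w(r)=\frac{\ve(r)}{1+r},\qquad \ve\in C^1([0,\infty)),\qquad 0<\ve\le\nu,\qquad (1+r)|\ve'|\le\nu\ve .
\end{equation}
For a constant $K\ge1$, it is assumed that at $t=0$,
\begin{equation}\label{data}
\begin{aligned}
&|m|+|B|+|F|\le Kw\quad\text{and}\quad A\ge-Kw &&\text{for }r\ge0,\\
&F\ge K^{-1}w &&\text{for }r\ge K.
\end{aligned}
\end{equation}
Write $\sigma_0=\log\rho_0$, and let $C_b^\infty$ be the space of smooth functions which are bounded together with each of their derivatives. Our main results are the following two theorems.

\begin{theorem}\label{T1}
For $\gamma>1$ and $K\ge1$, there is $\nu=\nu(\gamma,K)>0$ with the following property. If $(\sigma_0,u_0)\in C_b^\infty(\R^3)$ is spherically symmetric and satisfies \eqref{weight}--\eqref{data}, then \eqref{euler} has a solution $(\rho,u)\in C^\infty([0,\infty)\times\R^3)$. Its gradient is bounded, and
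\begin{equation}\label{bounds}
\tfrac12\inf\rho_0\le\rho\le2\sup\rho_0,\qquad |u|\le c/8 .
\end{equation}
If $\rho_0\to1$ and $\ve\to0$ as $r\to\infty$, then $(\rho,u)\to(1,0)$ uniformly as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Let $(\bar\rho,\bar u)$ be a solution given by Theorem \ref{T1}, whose data satisfy, for some constant $C_0$ of any size,
\begin{equation}\label{tail}
C_0^{-1}\le\ve(r)\big(\log(2+r)\big)^{3/2}\le C_0,\qquad |\nabla(\sigma_0,u_0)|\le C_0w,\qquad \nabla^2(\sigma_0,u_0)\in H^7(\R^3).
\end{equation}
Then for each $R>0$ there are $\delta_0>0$ and $C>0$ such that the following holds. If $\rho_1,\phi_1\in C_0^\infty(\{|x|<R\})$ and $\delta=\|\rho_1\|_{H^6}+\|\nabla\phi_1\|_{H^6}\le\delta_0$, then \eqref{euler} with the data $(\rho_0+\rho_1,u_0+\nabla\phi_1)$ has a solution $(\rho,u)\in C^\infty([0,\infty)\times\R^3)$. Its density lies between two positive constants, and
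\[
\|(c-\bar c,u-\bar u)(t)\|_{H^5}\le C\delta\big(\log(2+t)\big)^{-3}.
\]
\end{theorem}

\begin{remark}
The data in Theorem \ref{T1} may be large in two ways. First, $\nu$ does not depend on $\sup\rho_0/\inf\rho_0$. The sound speed can thus vary by an arbitrarily large factor, and no symmetry of \eqref{euler} brings the solution close to a constant state. Second, \eqref{data} contains no upper bound for $A$. Hence the scale invariant quantity $r|\nabla\rho_0|/\rho_0$ can be arbitrarily large in a short outgoing pulse, see Lemma \ref{pulse}.
\end{remark}

\begin{remark}
Some smallness does remain. The Mach number and the incoming wave are small, and the large change of density is accumulated over many dyadic shells. Large solutions which are small on each scale were obtained by Luk, Oh and Yang \cite{LOY} for the Einstein-scalar field system, see also \cite{KS}. Data which are large only in the derivative transversal to the outgoing cones appear in \cite{MPY} and \cite{Wa}.
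\end{remark}

\begin{remark}
By \eqref{data}, the data are not constant outside a compact set. In view of \cite{KWYY}, the lower bound for $F$ cannot simply be dropped. Theorem \ref{T2} does not cover perturbations with vorticity, or tails which decay like a power of $r$. In particular, the $1/r$ tails of \cite{ASY} are not included in our class.
\end{remark}

As an application, one obtains explicit data of any height. Let $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{corollary}\label{C1}
There is $\mu=\mu(\gamma)>0$ such that for every $H\ge1$, the data $u_0=0$ and
\begin{equation}\label{examples}
\rho_0=1+H\langle x\rangle^{-\mu}\qquad\text{or}\qquad
\rho_0=\exp\Big\{H\Big(1+\frac{\mu}{2H}\log\langle x\rangle\Big)^{-1/2}\Big\}
\end{equation}
generate a smooth solution of \eqref{euler} on $\R\times\R^3$. Its density has a positive lower bound, and $(\rho,u)\to(1,0)$ uniformly as $t\to\pm\infty$. For the second density, for which $\rho_0(0)=e^H$, these conclusions persist under all sufficiently small perturbations as in Theorem \ref{T2}.
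\end{corollary}

Thus a gas which is uniformly as close as one wishes to a state of rest can be compressed by an arbitrarily large factor and then return to rest, without ever forming a shock.

\subsection{Sketch of the proofs}

\subsubsection{The symmetric solution}
As in one space dimension \cite{La}, $rA$ satisfies a Riccati equation along the outgoing characteristics. A negative value of $A$ leads to a shock unless it is corrected, and $A$ is negative at $t=0$, $r>0$ for the data \eqref{examples}. The correction comes from the source term $B$. In its turn, $B$ is an average of $F$ along the same characteristic. The main point is that $F$ is almost constant along the incoming characteristics. Its equation has no singular coefficient at $r=0$ and no term $A^2$ (Lemma \ref{LF}), while the integral of $|A|$ along these curves is controlled by a lower bound for $A$ alone. Therefore the sign of $F$ passes to $B$, and from $B$ to $A$. These quantities are normalized by the local sound speed, so the size of the density never enters the estimates.

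\subsubsection{The linearized equation}
For large $t$, the gradient of the symmetric solution is an outgoing rarefaction, of size at most $Ct^{-1}(\log t)^{-3/4}$, plus a time-integrable remainder. The rarefaction damps the outgoing part of a perturbation. Its effect on the other parts is absorbed by using a power of the density as a ghost weight in the sense of Alinhac \cite{Al}. An $r$-weighted estimate, of the type introduced by Dafermos and Rodnianski \cite{DR}, shows that almost all of the energy reaches the region where the damping acts. Hence the energy decays faster than any power of $\log t$.

\subsubsection{The nonlinear problem}
Only translations and rotations are used as commutators, as in Keel, Smith and Sogge \cite{KSS}. Their space-time estimate shows that the higher order energies grow at most like powers of $\log t$. The linear decay beats this growth, and interpolation closes the argument.

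\subsection{Organization of the paper}
Examples of data are given in Section \ref{S2}. The transport equations for symmetric flows are derived in Section \ref{S3}, and Theorem \ref{T1} is proved in Section \ref{S4}. Section \ref{S5} describes the symmetric solution for large time. Sections \ref{S6} and \ref{S7} contain the energy and decay estimates for the linearized equation. The proofs of Theorem \ref{T2} and Corollary \ref{C1} are completed in Section \ref{S8}.

\subsection{Notations}
We write $f\lesssim g$ or $f=O(g)$ for $|f|\le Cg$, and $f\approx g$ for $C^{-1}g\le f\le Cg$. In Section \ref{S3} the constants depend only on $\gamma$, and in Section \ref{S4} only on $\gamma$ and $K$. From Section \ref{S5} on, they may depend on the symmetric solution and on $R$, but not on the perturbation. The norm of $L^2(\R^3)$ is $\|\cdot\|$. In addition,
\[
L=c^{-1}\p_t+(M+1)\p_r,\qquad \Lb=c^{-1}\p_t+(M-1)\p_r,\qquad Y=rA,\qquad P=rB.
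\]
The integral curves of $L$ and $\Lb$ are the outgoing and the incoming characteristics, respectively.

\section{On the large initial data}\label{S2}

In this section, we construct data satisfying \eqref{weight}--\eqref{data}.

\begin{lemma}\label{rest}
Let $0<\mu\le\frac1{2(1+\kappa)}$, and let $h\in C_b^\infty([0,\infty))$ satisfy $0<-h'\le\mu$ and $|h''|\le\mu|h'|$. Then $\sigma_0=h(\log\langle x\rangle)$ and $u_0=0$ satisfy \eqref{weight}--\eqref{data} with $\ve=-h'(\log\langle x\rangle)$, $\nu=2\mu$ and $K=14$. Moreover, $F\ge w$ for $r\ge1$.
\end{lemma}

\begin{proof}
Since $\p_r\log\langle x\rangle=\frac r{1+r^2}\le\frac2{1+r}$, \eqref{weight} holds, and $m=0$, $0\le B=-A\le2w$. By \eqref{F} and $a+d=2\kappa$,
\[
F=-2r\big(\Delta\sigma_0+\kappa|\nabla\sigma_0|^2\big)
=\frac{2r\ve}{(1+r^2)^2}\Big(3+r^2-r^2\,\frac{h''+\kappa h'^2}{\ve}\Big).
\]
The last fraction is at most $\frac12$ in absolute value. Hence $\frac{r\ve}{1+r^2}\le F\le\frac{6r\ve}{1+r^2}$, which gives $0\le F\le12w$, and $F\ge w$ for $r\ge1$.
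\end{proof}

The densities in \eqref{examples} correspond to $h(s)=\log(1+He^{-\mu s})$ and $h(s)=H(1+\frac{\mu s}{2H})^{-1/2}$. Both satisfy the assumptions of Lemma \ref{rest} for every $H\ge1$. The second one also satisfies \eqref{tail}, since $\ve=\frac\mu4(1+\frac\mu{2H}\log\langle x\rangle)^{-3/2}$ and $\nabla^k\sigma_0=O(\langle x\rangle^{-k})$.

\begin{lemma}\label{pulse}
The data of Lemma \ref{rest} can be modified in $\{1\le r\le3\}$ so that \eqref{data} holds with the same $w$ and $K=15$, while $\sup_{1\le r\le2}\p_r\sigma_0$ is as large as one wishes.
\end{lemma}

\begin{proof}
If $A$ and $F$ are regarded as given functions of $r$, then \eqref{AB}--\eqref{F} is a first order system of ordinary differential equations for $(\sigma,v,B)$, whose right hand side is affine in $A$. Keep $F$, replace $A$ by $A+A_1$ with $0\le A_1\in C_0^\infty((1,2))$, and solve the system from $r=1$. If $\|A_1\|_{L^1}$ is small, then by Gronwall's inequality the new solution is uniformly close to the old one on $[1,3]$. On $[2,3]$ the two systems coincide, so the solutions are close in $C^2$ there. Joining the two pairs $(\sigma,v)$ by a fixed cutoff function on $[2,3]$, one gets data satisfying \eqref{data} with $K=15$. Finally, $\p_r\sigma=(A-B)/2$, and $\sup A_1$ is arbitrary.
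\end{proof}

\section{Some preliminaries}\label{S3}

We use the standard local theory \cite{Ka}, \cite[Chapter 2]{Ma} in the following form. For $(\sigma_0,u_0)\in C_b^\infty$, \eqref{euler} has a unique maximal solution such that $(\sigma,u)\in C_b^\infty([0,T]\times\R^3)$ for all $T<T^*$. If $T^*<\infty$, then
\begin{equation}\label{cont}
\sup_{[0,T^*)\times\R^3}\big(|\sigma|+|u|+|\nabla\sigma|+|\nabla u|\big)=\infty .
\end{equation}
No decay at infinity is needed, as the energy estimates can be made in truncated cones. Spherical symmetry and the condition $\curl u=0$ are preserved.

For a symmetric solution, $m,A,B,F$ are smooth up to $r=0$, and \eqref{euler} becomes
\begin{equation}\label{radial}
\p_t\sigma+v\p_r\sigma+\p_rv+\frac{2v}r=0,\qquad \p_tv+v\p_rv+c^2\p_r\sigma=0 .
\end{equation}
Set $\alpha=2m-bA-aB$ and $\beta=aA+bB-2m$. Then \eqref{AB} gives
\begin{equation}\label{speeds}
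\p_r(v-c)=-c\alpha,\qquad \p_r(v+c)=c\beta .
\end{equation}

\begin{lemma}\label{transport}
For a smooth symmetric solution, it holds that
\begin{align}
&L\sigma=-B,\qquad \Lb\sigma=-A,\qquad [\Lb,L]=\alpha L+\beta\Lb,\label{com}\\
&LM=(1+\kappa M)B-2m,\qquad \Lb M=-(1-\kappa M)A+2m,\label{LM}\\
&LA=\frac{B-A}r-aA^2+dAB+m(3A+B)-6m^2,\label{LA}\\
&LY=(1+M+dY)B-r(aA^2-4mA+6m^2),\label{LY}\\
&\Lb P=(-1+M+dP)A-r(aB^2-4mB+6m^2),\label{LbP}\\
&LP+B=F.\label{LP}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{radial}, $L\sigma=-B$, $\Lb\sigma=-A$, $Lv=c(B-2m)$ and $\Lb v=-c(A-2m)$. This gives \eqref{LM}. The commutator identity is checked by applying both sides to $t$ and to $r$. Applying it next to $\sigma$ and to $v$, one gets
\begin{align*}
LA-\Lb B&=-a(A^2-B^2)+2m(A-B),\\
LA+\Lb B&=\frac{2(B-A)}r-a(A^2+B^2)+2dAB+4m(A+B)-12m^2 .
\end{align*}
Together with $Lr=M+1$ and $\Lb r=M-1$, these yield \eqref{LA}--\eqref{LbP}. Finally, \eqref{LP} follows from $L=\Lb+2\p_r$, \eqref{LbP} and \eqref{F}.
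\end{proof}

The next estimate is the basis of Theorem \ref{T1}. Note that its right hand side is linear in $A$ and contains no factor $1/r$.

\begin{lemma}\label{LF}
Let $\Theta=|m|+|B|+|F|$. At the points where $|M|+|P|\le1$,
\[
|\Lb F|\lesssim(|A|+\Theta)\Theta .
\]
\end{lemma}

\begin{proof}
Let $Z=\sigma-P$. This is an incoming counterpart of the radiation quantity used in \cite{Wa,KWYY}. By Lemma \ref{transport},
\[
LZ=-F,\qquad \Lb Z=-A(M+dP)+q,\qquad q=\frac{aP^2-4MP+6M^2}{r}.
\]
The commutator identity then gives
\[
\Lb F=\alpha F-(L+\beta)\Lb Z=\alpha F+(M+dP)(L+\beta)A+A\,L(M+dP)-(L+\beta)q .
\]
In $(L+\beta)A$ the terms $A^2$ cancel. Since $M+dP=r(m+dB)$, it follows from \eqref{LA} that
\[
(M+dP)(L+\beta)A=(m+dB)\big\{B-A+\kappa AP+M(A+B)-6Mm\big\},
\]
which is $O((|A|+\Theta)\Theta)$. By \eqref{LM} and \eqref{LP}, $|LM|+|LP|\lesssim\Theta$. Moreover, $|\alpha|+|\beta|\lesssim|A|+\Theta$, $|q|\lesssim\Theta$, and
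\[
Lq=(2aB-4m)LP+(12m-4B)LM-(1+M)(aB^2-4mB+6m^2)=O(\Theta^2).
\]
This proves the lemma.
\end{proof}

\section{Bootstrap assumptions and the proof of Theorem \ref{T1}}\label{S4}

Let $t<T^*$ and $r\ge0$. Since $v-c<0$ on $r=0$, the backward incoming characteristic from $(t,r)$ stays in $\{r\ge0\}$ and reaches a point $(0,\xi(t,r))$. One has $\Lb\xi=0$, and by \eqref{speeds},
\begin{equation}\label{xi}
\Lb\log\p_r\xi=\alpha,\qquad L\xi=2\p_r\xi>0 .
\end{equation}
Fix $R_0>0$. For $T<T^*$, the set $D_T=\{0\le t\le T,\ \xi\le R_0\}$ is compact, and it contains both backward characteristics from each of its points. Write $w_*=w(\xi)$. We make the following bootstrap assumptions in $D_T$:
\begin{equation}\tag{$\star$}
|M|\le\tfrac14,\qquad |m|+|B|+|F|\le K_1w_*,\qquad A\ge-K_1w_* .
\end{equation}
Here $K_1\ge2K$ will be chosen in terms of $\gamma$ and $K$, and then $\nu\le\frac18$ will be taken small. The constants $C,\Lambda,\Lambda'$, and those implicit in $\lesssim$ and $\approx$, are independent of $K_1$, $\nu$ and $R_0$. Constants which may depend on $K_1$ are denoted by $C_1$.

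\subsection{Estimates along the incoming characteristics}

\begin{lemma}\label{incoming}
Under the assumptions $(\star)$ with $\nu$ small, one has in $D_T$ that $r\le\xi$,
\begin{equation}\label{in1}
|M|+|P|+|\sigma-\sigma_0(\xi)|\le C_1\ve(\xi)\le\tfrac18,\qquad 1\le L\xi\le4,
\end{equation}
and
\begin{equation}\label{in2}
|F|\le2Kw_*,\qquad F\ge\frac{w_*}{2K}\quad\text{if }\xi\ge K .
\end{equation}
\end{lemma}

\begin{proof}
Parametrize an incoming characteristic by $s$ with $\Lb=d/ds$. Along it $\xi$ is constant and $dr/ds\le-\frac34$. Thus $r\le\xi$, $\int w_*\,ds\le2\ve(\xi)$ and $|M|+|P|\le K_1\ve(\xi)$. In particular, $\frac12\le1-\kappa M\le\frac32$ for small $\nu$. The second equation in \eqref{LM} gives $|\int(1-\kappa M)A\,ds|\le C_1\ve(\xi)$. Since $|A|\le A+2K_1w_*$, it follows that
\[
\int|A|\,ds\le C_1\ve(\xi).
\]
Now \eqref{com}, \eqref{xi} and Lemma \ref{LF} show that
\[
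|\sigma-\sigma_0(\xi)|+|\log\p_r\xi|\le C_1\ve(\xi),\qquad |F-F(0,\xi)|\le C_1\ve(\xi)w_* .
\]
The lemma follows from $\ve\le\nu$ and \eqref{data}.
\end{proof}

\subsection{Estimates along the outgoing characteristics}

An outgoing characteristic starts either at a point $(0,r_0)$, or at a point $(t_0,0)$ of the axis, in which case we set $r_0=0$. We parametrize it by $r\ge r_0$, so that $L=(1+M)\,d/dr$. Let $\ell$ be the value of $1+\xi$ at its starting point. Then $r_0\le\ell$, and \eqref{in1} gives
\begin{equation}\label{scale}
1+\xi\approx\ell+r-r_0\approx\ell+r .
\end{equation}
Hence by \eqref{weight}, for $r_0\le s\le r$,
\begin{equation}\label{ratio}
C^{-1}\Big(\frac{\ell+r}{\ell+s}\Big)^{1-\nu}\le\frac{w_*(s)}{w_*(r)}\le C\Big(\frac{\ell+r}{\ell+s}\Big)^{1+\nu}\le C\Big(\frac rs\Big)^{9/8}.
\end{equation}
Note also that $rw_*\le\nu$.

\begin{lemma}\label{outB}
Under the assumptions $(\star)$ with $\nu$ small, $|m|+|B|\le Cw_*$. Moreover, there is $\Lambda\ge2K$ such that $B\ge C^{-1}w_*$ for $r\ge\Lambda\ell$.
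\end{lemma}

\begin{proof}
By \eqref{LP}, $(1+M)\frac{dP}{dr}+\frac Pr=F$. Therefore
\begin{equation}\label{Pformula}
P(r)=E(r_0,r)P(r_0)+\int_{r_0}^rE(s,r)\frac{F}{1+M}\,ds,\qquad
E(s,r)=\exp\Big(-\int_s^r\frac{dr'}{r'(1+M)}\Big),
\end{equation}
where the first term is absent if $r_0=0$. Since $|M|\le\frac18$, one has $(s/r)^{8/7}\le E\le(s/r)^{8/9}$. Then \eqref{ratio} implies, for $r_0\le r_1\le r$,
\begin{equation}\label{kernel}
E(r_0,r)\,r_0w_*(r_0)+\int_{r_0}^{r_1}E(s,r)w_*(s)\,ds\le C\Big(\frac{r_1}r\Big)^{3/4}rw_*(r).
\end{equation}
Taking $r_1=r$ and using \eqref{data} and \eqref{in2}, we get $|B|\le Cw_*$. The first equation in \eqref{LM} reads $(1+M)\frac{dM}{dr}+\frac{2M}r=(1+\kappa M)B$. Its kernel is $E^2\le E$, so $|m|\le Cw_*$ in the same way.

Now let $r_1=K\ell$ and $r\ge2r_1$. For $s\ge r_1$ one has $\xi\ge s\ge K$, and hence $F\ge w_*/(2K)$. In \eqref{Pformula}, the interval $[r/2,r]$ contributes at least $C^{-1}rw_*(r)$, and the interval $[r_1,r/2]$ contributes a nonnegative amount. By \eqref{kernel},
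\[
B\ge\big(C^{-1}-C(K\ell/r)^{3/4}\big)w_*,
\]
which gives the second assertion.
\end{proof}

\begin{lemma}\label{outA}
Under the assumptions $(\star)$ with $\nu$ small, $A\ge-Cw_*$. Moreover, there is $\Lambda'\ge\Lambda$ such that $A\ge0$ for $r\ge\Lambda'\ell$.
\end{lemma}

\begin{proof}
At the points where $Y\le0$, $(\star)$ gives $|A|\le K_1w_*$ and $|Y|\le K_1\nu$. Then $|\frac{dY}{dr}-B|\le C_1\nu w_*$ by \eqref{LY}. So for small $\nu$, Lemma \ref{outB} shows that at these points,
\begin{equation}\label{negY}
\frac{dY}{dr}\ge-Cw_*,\qquad\text{and}\qquad\frac{dY}{dr}\ge C^{-1}w_*\quad\text{if }r\ge\Lambda\ell .
\end{equation}
For $r\le\Lambda\ell$ one has $w_*\approx w_*(r_0)$. Thus \eqref{data} and the first inequality yield $Y\ge-Crw_*$ in this range. With $\ve_0=\ell w_*(r_0)$, the second inequality gives, for $r\ge\Lambda\ell$,
\begin{equation}\label{Ylow}
Y(r)\ge\min\Big\{0,\ -C\ve_0+C^{-1}\int_{\Lambda\ell}^rw_*\,ds\Big\}.
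\end{equation}
If $r\ge\Lambda'\ell$, then by \eqref{ratio},
\[
\int_{\Lambda\ell}^{r}w_*\,ds\ge C^{-1}\ve_0(1+\Lambda')^{-\nu}\log\frac{1+\Lambda'}{1+\Lambda}.
\]
Choose $\Lambda'$ large, and then $\nu$ so small that $(1+\Lambda')^\nu\le2$. Then $Y\ge0$ for $r\ge\Lambda'\ell$. For $\Lambda\ell\le r\le\Lambda'\ell$, \eqref{Ylow} gives $Y\ge-C\ve_0\ge-Crw_*$.
\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{incoming}--\ref{outA} give
\begin{equation}\label{final}
|M|\le\tfrac18,\qquad |m|+|B|+|F|\le Cw_*,\qquad A\ge-Cw_*,
\end{equation}
with $C$ independent of $K_1$. Take $K_1=2\max\{C,K\}$ and then $\nu$ small. The inequalities $(\star)$ are strict at $t=0$, and they are strictly improved by \eqref{final}. By continuity and the compactness of $D_T$, they hold for all $T<T^*$. Since $R_0$ is arbitrary, the three lemmas hold on $[0,T^*)\times[0,\infty)$. In particular, \eqref{bounds} follows from \eqref{in1}.

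It remains to bound $A$ from above. By \eqref{LY} and \eqref{final},
\[
LY=(1+M)B-\frac{aY^2}r+O\big(w_*|Y|+rw_*^2\big).
\]
Using the Cauchy inequality and $rw_*\le\nu$, we obtain for small $\nu$,
\begin{align}
\frac{dY}{dr}&\le Cw_*-\frac{Y^2}{Cr}&&\text{for }r>r_0,\label{ricup}\\
\frac{dY}{dr}&\ge\frac{w_*}C-\frac{CY^2}{r}&&\text{for }r\ge\Lambda\ell.\label{riclow}
\end{align}
The second inequality is recorded for Section \ref{S5}. Since $w_*\le1$, \eqref{ricup} gives $A\le\sup|A(0,\cdot)|+C$. Thus $\sigma$, $u$, $m$, $A$ and $B$ are bounded, and so is $\nabla(\sigma,u)$. By \eqref{cont}, $T^*=\infty$.

Finally, $\xi\ge\frac78t\inf c$, so the uniform convergence follows from \eqref{in1}.
\end{proof}

\section{$L^\infty$ estimates of the symmetric solution for large time}\label{S5}

From now on, $(\bar\rho,\bar u)$ is the solution in Theorem \ref{T2}, with the sound speed $\bar c\approx1$. The symbols $\sigma,v,M,m,A,B,Y,P,\alpha,\beta,L,\Lb,\xi,\ell$ always refer to this solution. Let $T_0\ge3$ be large, depending only on it and on $R$. For $t\ge T_0$, set
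\[
\tau=\log t,\qquad \mathfrak e=\mathfrak e(t)=t^{-1}\tau^{-3/2},\qquad \lambda=\tfrac12\bar c\max\{A,0\}.
\]
Note that $\int_{T_0}^\infty \mathfrak e\,dt<\infty$. Since $\xi-r\approx t$, \eqref{tail} and \eqref{final} give
\begin{equation}\label{small}
|m|+|B|+\max\{-A,0\}\lesssim w_*\lesssim\frac{\tau^{-3/2}}{t+r}\le \mathfrak e .
\end{equation}

\begin{lemma}\label{late}
There is $\theta>0$ such that the following hold for $t\ge T_0$.
\begin{enumerate}
\item[(i)] $|A|\lesssim \mathfrak e$ for $r\le\theta t$.
\item[(ii)] $|A|\lesssim\tau^{-3/4}(t+r)^{-1}$ for all $r$.
\item[(iii)] If the outgoing characteristic through $(t,r)$ has $\ell\le t^{3/4}$, then $\lambda\ge C^{-1}t^{-1}\tau^{-3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{small}, only upper bounds for $A$ are needed in (i) and (ii).

(i) Let $\theta=\frac12\inf(v+\bar c)$. For $r\le\theta t$, the outgoing characteristic through $(t,r)$ leaves the axis after the time $t/2$. Thus $w_*\lesssim \mathfrak e(t)$ on it, and \eqref{ricup} gives $Y\le Cr\mathfrak e(t)$.

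(ii) Let $r\ge\theta t$, $y=(\log r)^{-3/4}$ and $r_1=\max\{r_0,\sqrt r\}$. At the points of the characteristic with radius $s\in[r_1,r]$ one has $\xi\ge s$, and so $w_*\lesssim y^2/s$. In the variable $z=\log(s/r_1)$, \eqref{ricup} becomes
\[
\frac{dY}{dz}\le Cy^2-C^{-1}Y^2 .
\]
If $r_1=r_0$, then $|Y(r_1)|\lesssim y^2$ by \eqref{tail}, and hence $Y(r)\le Cy$. If $r_1=\sqrt r$, we compare $Y$ with the supersolution $Cy+C/z$ and take $z=\frac12\log r$. In both cases $Y(r)\le Cy\lesssim\tau^{-3/4}$.

(iii) The starting time and the starting radius are $O(\ell)$, so $r\approx t$. For $s\in[t^{7/8},r]$ one has $s\ge\Lambda'\ell$, hence $Y\ge0$. By \eqref{scale} and \eqref{tail}, $w_*\approx y^2/s$ there, where now $y=\tau^{-3/4}$. With $z=\log(s/t^{7/8})$, \eqref{riclow} becomes $\frac{dY}{dz}\ge C^{-1}y^2-CY^2$. Thus $Y\ge C^{-1}y\tanh(yz)$. At $s=r$ one has $z\ge\tau/9$, and (iii) follows.
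\end{proof}

We now write \eqref{euler} as a symmetric hyperbolic system. A \emph{field} is a pair $W=(W^0,W')$ of a function and a vector field. For two fields, define the bilinear expression
\[
Q(V,W)=\big(V'\cdot\nabla W^0+\kappa V^0\Div W',\ \ V'\cdot\nabla W'+\kappa V^0\nabla W^0\big).
\]
Then \eqref{euler} is $\p_tU+Q(U,U)=0$ for $U=(c/\kappa,u)$. Let $\bar U=(\bar c/\kappa,\bar u)$. Since
\[
\p_r\bar c=\tfrac\kappa2\bar c(A-B),\qquad \p_rv=\bar c\big(\tfrac12(A+B)-2m\big),\qquad \frac vr=\bar cm,
\]
it follows from \eqref{small} and Lemma \ref{late} that
\begin{equation}\label{grad}
\p_j\bar U=\lambda\,\omega_j\,(1,\omega)+O(\mathfrak e),\qquad |\nabla\bar U|+\frac{|\bar u|}r\lesssim\frac{\tau^{-3/4}}{t+r}.
\end{equation}

\section{Energy estimates for the linearized equation}\label{S6}

\subsection{The damping effect of the rarefaction}

For a field $W$, let $\check W=W'-W^0\omega$. This vanishes on purely outgoing waves, and
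\begin{equation}\label{good}
|\check W|^2=|W|^2-2W^0\,\omega\cdot W' .
\end{equation}

\begin{lemma}\label{algebra}
For any field $W$,
\[
Q(W,\bar U)=(1+\kappa)\lambda W+O\big(\lambda|\check W|+\mathfrak e|W|\big).
\]
If $\curl W'=0$ and $W_i=\p_iW$, then
\[
Q(\p_j\bar U,W)=(1+\kappa)\lambda W_j+O\Big(\lambda\sum_i|\check W_i|+\mathfrak e|\nabla W|\Big).
\]
\end{lemma}

\begin{proof}
Let $n=(1,\omega)$. By \eqref{grad}, $Q(W,\bar U)=\lambda(\omega\cdot W'+\kappa W^0)n+O(\mathfrak e|W|)$. Since $W=W^0n+O(|\check W|)$, the first formula follows.

For the second one, write $\equiv$ for equality up to $O(\sum_i|\check W_i|)$. Then $\p_iW'\equiv\omega\,\p_iW^0$. The matrix $\nabla W'$ is symmetric, so $\omega_k\p_iW^0\equiv\omega_i\p_kW^0$. Hence $W_i\equiv\omega_i(\p_rW^0)n$, and
\[
\omega_jQ(n,W)=\omega_j\big(\p_rW^0+\kappa\Div W',\ \p_rW'+\kappa\nabla W^0\big)\equiv(1+\kappa)W_j .
\]
It remains to use \eqref{grad}.
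\end{proof}

In the next lemma, $W$ may be a finite family of fields. Quadratic expressions are then summed over the family.

\begin{lemma}\label{energy}
Let $U=(c/\kappa,u)=\bar U+V$ with a smooth field $V$, and let $l\ge1$. Suppose that
\begin{equation}\label{model}
\p_tW+Q(U,W)=-l(1+\kappa)\lambda W+O\big(\lambda|\check W|+\mathfrak e|W|\big)+G .
\end{equation}
If $\chi=\bar\rho^{\,N}$ with a suitably large constant $N$, then
\begin{equation}\label{EI}
\p_t(\chi|W|^2)+\Div\big(\chi u|W|^2+2\chi cW^0W'\big)+\lambda\chi|W|^2
\le C\big(\mathfrak e+|V|+|\nabla V|\big)|W|^2+C|G||W| .
\end{equation}
\end{lemma}

\begin{proof}
We start from the identity
\[
\p_t|W|^2+\Div(u|W|^2+2cW^0W')=2W\cdot\big(\p_tW+Q(U,W)\big)+|W|^2\Div u+2W^0W'\cdot\nabla c .
\]
By \eqref{grad} and \eqref{good}, the sum of the last two terms is at most $(1+\kappa)\lambda|W|^2+C(\mathfrak e+|\nabla V|)|W|^2$. Next, $\p_t\sigma+\bar u\cdot\nabla\sigma=-\Div\bar u=-\lambda+O(\mathfrak e)$ and $\bar c\nabla\sigma=\lambda\omega+O(\mathfrak e)$. Thus the derivatives of the weight contribute
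\[
(\p_t\chi+u\cdot\nabla\chi)|W|^2+2cW^0W'\cdot\nabla\chi=-N\lambda\chi|\check W|^2+O\big((\mathfrak e+|V|)|W|^2\big).
\]
Altogether, the terms containing $\lambda$ are bounded above by
\[
\lambda\chi\big(-(1+\kappa)|W|^2+C_2|W||\check W|-N|\check W|^2\big),
\]
where $C_2$ is independent of $N$. For $N\ge C_2^2/(4\kappa)$, this is at most $-\lambda\chi|W|^2$.
\end{proof}

Lemma \ref{energy} is applied to finitely many equations, so $N$ can be fixed once and for all. Note that $\chi\approx1$.

\subsection{Higher order derivatives of the symmetric solution}

\begin{lemma}\label{high}
For $t\ge T_0$ and $1\le k\le7$, it holds that $|\nabla^k\bar U|\lesssim\tau^C(1+r)^{-1}$.
\end{lemma}

\begin{proof}
For $k=1$ this is contained in \eqref{grad}. Let $2\le k\le9$ and $W=\nabla^k\bar U$. Differentiate $\p_t\bar U+Q(\bar U,\bar U)=0$. Besides $Q(\bar U,W)$, there appear $Q(W,\bar U)$ and $k$ terms of the form $Q(\p_j\bar U,\nabla^{k-1}\bar U)$. By Lemma \ref{algebra}, \eqref{model} holds with $V=0$, $l=k+1$ and
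\[
|G|\lesssim\sum_{i+j=k+1,\ 2\le i\le j}|\nabla^i\bar U||\nabla^j\bar U| .
\]
Set $\mathcal N_k=\|\chi^{1/2}\nabla^k\bar U\|$. This is bounded on bounded time intervals, by \eqref{tail} and the usual energy estimate. By \eqref{EI}, $\mathcal N_k'\le C\mathfrak e\mathcal N_k+C\|G\|$. We show by induction that $\mathcal N_k\lesssim\tau^C$. For $k=2$ this is clear, since $G=0$.

Let $k\ge3$. In the ball $\{r\le\theta t\}$ one has $|\nabla\bar U|\lesssim \mathfrak e$ by Lemma \ref{late}(i). The Gagliardo--Nirenberg inequalities for $\nabla\bar U$ on this ball give
\[
\|G\|_{L^2(r\le\theta t)}\lesssim \mathfrak e\big(\mathcal N_k+t^{5/2-k}\mathfrak e\big)\lesssim \mathfrak e(\mathcal N_k+1).
\]
Since $|\nabla^i\bar U|$ is a radial function, integration in $r$ gives
\begin{equation}\label{radsob}
r^2|\nabla^i\bar U|^2\lesssim\mathcal N_i\mathcal N_{i+1}.
\end{equation}
In $G$ one has $i\le j\le k-1$. So by the induction hypothesis, $\|G\|_{L^2(r\ge\theta t)}\lesssim t^{-1}\tau^C(1+\mathcal N_k)^{1/2}$. Consequently,
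\[
\frac d{dt}(1+\mathcal N_k)^{1/2}\le C\mathfrak e(1+\mathcal N_k)^{1/2}+Ct^{-1}\tau^C,
\]
and the induction is complete. The lemma now follows from \eqref{radsob} for $r\ge1$, and from $H^2\subset L^\infty$ for $r\le1$.
\end{proof}

\subsection{A space-time estimate}

Let $r=r_*(t)$ be the outgoing characteristic starting from $(0,R)$. Then $r_*(t)\lesssim t$ for $t\ge T_0$. A smooth field $W$ is called \emph{admissible} at time $t$ if it is supported in $\{r\le r_*(t)\}$ and $\curl W'=0$. In this case $W'=\nabla\varphi$, where the potential $\varphi$ is supported in the same ball. Set
\[
\widetilde W=|W|+\frac{|\varphi|}{1+r}.
\]
By Hardy's inequality, $\|\widetilde W\|\lesssim\|W\|$. The following is a version of the estimate of \cite{KSS}, and the multiplier in its proof is taken from \cite{MS}.

\begin{lemma}\label{KSS}
Let $T\ge T_0$, let $I\subset[T,2T]$ be an interval, and let $U=(c/\kappa,u)=\bar U+V$ with $c\approx1$. Suppose that $W$ is admissible on $I$, with the potential $\varphi$, and
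\[
\p_tW+Q(U,W)=G_1,\qquad \p_t\varphi+u\cdot\nabla\varphi+cW^0=G_0 .
\]
Then
\[
\int_I\!\int\frac{\widetilde W^2}{1+r}\,dxdt\lesssim\log T\,\Big\{\sup_I\|W\|^2+\int_I\!\int\Big((|V|+|\nabla V|)\widetilde W+|G_0|+|G_1|\Big)\widetilde W\,dxdt\Big\}.
\]
\end{lemma}

\begin{proof}
For $\varsigma\ge2$, let $g=(r+\varsigma)^{-1}$, $f=rg$ and $X=f\omega$. Define
\[
J=W^0(X\cdot W'+g\varphi),\qquad
\mathcal J=(X\cdot W'+g\varphi)W'+\tfrac12\big((W^0)^2-|W'|^2\big)X-\tfrac12\varphi^2\nabla g .
\]
Both are $O(\widetilde W^2)$. Using the equations and $W'=\nabla\varphi$, one computes
\[
(\p_t+u\cdot\nabla)J+c\Div\mathcal J=c\mathcal B+O\Big(\frac{|u|}{1+r}\widetilde W^2+(|G_0|+|G_1|)\widetilde W\Big),
\]
where, with $W_r=\omega\cdot W'$,
\[
\mathcal B=\frac{f'}2\big((W^0)^2+W_r^2\big)+\Big(g-\frac{f'}2\Big)\big(|W'|^2-W_r^2\big)+\frac{\varsigma\,\varphi^2}{r(r+\varsigma)^3}.
\]
Since $f'=\varsigma(r+\varsigma)^{-2}\le g$, one has $\mathcal B\ge0$, and $\mathcal B\ge C^{-1}\widetilde W^2/(1+r)$ for $\varsigma/2\le1+r\le\varsigma$.

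Integrate the identity over $I\times\R^3$. Integration by parts produces the further errors $O(|\nabla U|\widetilde W^2)$. By \eqref{grad},
\[
|\nabla U|+\frac{|u|}{1+r}\lesssim\frac1t+|V|+|\nabla V|,
\]
and $\int_It^{-1}\|\widetilde W\|^2dt\lesssim\sup_I\|W\|^2$. Hence $\int_I\int\mathcal B\,dxdt$ is bounded by a constant multiple of the expression in braces, uniformly in $\varsigma$. The support of $W$ is covered by the shells corresponding to $O(\log T)$ values $\varsigma=2^j$. Summing over them proves the lemma.
\end{proof}

\section{Decay estimates for the linearized equation}\label{S7}

In this section, we study
\begin{equation}\label{lin}
\p_tV+Q(\bar U,V)+Q(V,\bar U)=0 .
\end{equation}
Let $S(t,s)$ be its solution operator. It preserves admissibility for $t\ge s$. Indeed, the support property is the finite speed of propagation. Moreover, the vector part of \eqref{lin} is
\[
\p_tV'+\nabla(\bar u\cdot V'+\bar cV^0)=\bar u\times\curl V',
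\]
so $\curl V'$ solves a homogeneous transport equation. For an admissible solution with the potential $\psi$, the same equation gives
\begin{equation}\label{pot}
V^0=-\tfrac12(L+\Lb)\psi,\qquad |\check V|^2=(L\psi)^2+r^{-2}|\nabla_\omega\psi|^2,
\end{equation}
where $\nabla_\omega$ is the gradient on the unit sphere.

\begin{lemma}\label{rp}
If $V$ is an admissible solution of \eqref{lin} for $t\ge s\ge T_0$, then
\[
\int_s^\infty\|\check V(t)\|^2dt\lesssim s\|V(s)\|^2 .
\]
\end{lemma}

\begin{proof}
With $L_0=\frac12(L+\Lb)$, the scalar part of \eqref{lin} is
\[
L_0^2\psi=\Delta\psi+\tfrac12(A-B)\p_r\psi-\tfrac\kappa2(A+B)L_0\psi .
\]
Since $L_0^2-\p_r^2=\Lb L-\frac12[\Lb,L]$, it follows from \eqref{com} that
\[
\Lb L\psi-r^{-2}\Delta_\omega\psi=\Big(\frac1r+m-aB\Big)L\psi-\Big(\frac1r+m-bB\Big)\Lb\psi .
\]
Let $\varrho=re^{b\sigma}$. The two coefficients in brackets are $\alpha-\Lb\log\varrho$ and $L\log\varrho$. Hence the derivative $\Lb\psi$ drops out of the equation for $\Psi=\varrho\psi$:
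\begin{equation}\label{Psi}
\Lb L\Psi-r^{-2}\Delta_\omega\Psi=\alpha L\Psi+\mathcal V\Psi,\qquad \mathcal V=\frac{\Lb L\varrho-\alpha L\varrho}{\varrho}.
\end{equation}
Here $L\varrho=e^{b\sigma}(1+M-bP)$. So Lemma \ref{transport} gives $|\Lb L\varrho|\lesssim|A|+|B|+|m|$. By \eqref{small} and Lemma \ref{late}(ii),
\begin{equation}\label{coef}
r|\alpha|+r|\beta|+r^2|\mathcal V|\lesssim\tau^{-3/4}.
\end{equation}

Define the following functions of $(t,r)$, which are bounded near $r=0$:
\[
I_1=\int_{\mathbb S^2}(L\Psi)^2d\omega,\qquad I_2=\frac1{r^2}\int_{\mathbb S^2}|\nabla_\omega\Psi|^2d\omega,\qquad I_3=\frac1{r^2}\int_{\mathbb S^2}\Psi^2d\omega .
\]
Multiplying \eqref{Psi} by $2rL\Psi$ and integrating over the sphere yield
\[
\Lb(rI_1)+L(rI_2)+(1-M)I_1+(1+M)I_2\le C\tau^{-3/4}(I_1+I_3).
\]
In addition,
\[
L(rI_3)+(1+M)I_3=\frac2r\int_{\mathbb S^2}\Psi L\Psi\,d\omega\le2I_1+\tfrac12I_3 .
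\]
Add one quarter of the second inequality to the first, and multiply by $\bar c$. By \eqref{speeds}, for any function $f$,
\[
\bar cLf=\p_tf+\p_r\big((v+\bar c)f\big)-\bar c\beta f,\qquad
\bar c\Lb f=\p_tf+\p_r\big((v-\bar c)f\big)+\bar c\alpha f .
\]
We integrate in $(t,r)$. There is no boundary term at $r=0$, and the term at the final time is nonnegative. Since $|M|\le\frac18$, all the errors are absorbed by \eqref{coef} when $T_0$ is large. This gives
\[
\int_s^\infty\!\!\int_0^\infty(I_1+I_2+I_3)\,drdt\lesssim\int_0^{r_*(s)}r(I_1+I_2+I_3)(s,r)\,dr .
\]
By \eqref{pot}, $I_1+I_2+I_3\approx\int_{\mathbb S^2}(r^2|\check V|^2+\psi^2)\,d\omega$. The lemma follows from $r_*(s)\lesssim s$ and Hardy's inequality.
\end{proof}

\begin{proposition}\label{decay}
For each $p\ge0$ there is $C_p$ such that for $t\ge s\ge T_0$ and every field $V_s$ admissible at time $s$,
\[
\|S(t,s)V_s\|\le C_p\Big(\frac{\log s}{\log t}\Big)^p\|V_s\| .
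\]
\end{proposition}

\begin{proof}
Let $W(t)=S(t,s)V_s$. By Lemma \ref{algebra}, \eqref{model} holds with $U=\bar U$, $l=1$ and $G=0$. Thus
\begin{equation}\label{linEI}
\p_t(\chi|W|^2)+\Div\big(\chi\bar u|W|^2+2\chi\bar cW^0W'\big)+\lambda\chi|W|^2\le C\mathfrak e|W|^2 .
\end{equation}
In particular, $\|W(t)\|\lesssim\|V_s\|$. This proves the proposition for $t\le s^4$.

Now fix $t_1\ge s^4$ and let $T=\sqrt{t_1}$. Choose a smooth nondecreasing function $\zeta_0$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define $\zeta(t,r)$ by
\[
L\zeta=0,\qquad \zeta(t,0)=\zeta_0(t/T),\qquad \zeta(0,r)=0 .
\]
Then $0\le\zeta\le1$, and $\zeta=0$ for $t\le T$. On the axis, $\p_r\zeta=-\p_t\zeta/\bar c$. By \eqref{speeds}, $L\p_r\zeta=-\beta\p_r\zeta$, and $\beta\ge-C\mathfrak e$ by \eqref{small}. Therefore
\[
0\le-\p_r\zeta\le CT^{-1}.
\]
Moreover, by \eqref{good},
\[
(\p_t\zeta+\bar u\cdot\nabla\zeta)|W|^2+2\bar cW^0W'\cdot\nabla\zeta=-\bar c\,\p_r\zeta\,|\check W|^2 .
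\]
Let $E_1=\int\zeta\chi|W|^2dx$ and $E_2=\int(1-\zeta)\chi|W|^2dx$. Multiplying \eqref{linEI} by $\zeta$ and by $1-\zeta$, one gets
\[
E_1'\le C\mathfrak eE_1+CT^{-1}\|\check W\|^2,\qquad
E_2'\le C\mathfrak eE_2-\int\lambda(1-\zeta)\chi|W|^2dx .
\]
Since $E_1(s)=0$, Lemma \ref{rp} gives
\[
E_1(t_1)\lesssim sT^{-1}\|V_s\|^2\le t_1^{-1/4}\|V_s\|^2 .
\]

Each point in the support of $(1-\zeta)W$ lies on an outgoing characteristic which either starts at $t=0$ with $r_0\le R$, or leaves the axis by the time $2T$. In both cases $\ell\lesssim T$. For $t\in[t_1^{3/4},t_1]$ one has $T\le t^{2/3}$, so Lemma \ref{late}(iii) applies. On this interval,
\[
E_2'\le\big(C\mathfrak e-C^{-1}t^{-1}(\log t)^{-3/4}\big)E_2 .
\]
Hence $E_2(t_1)\lesssim\exp\big(-C^{-1}(\log t_1)^{1/4}\big)\|V_s\|^2$. Both bounds decay faster than any power of $\log t_1$, and the proof is finished.
\end{proof}

\section{Global existence without symmetry and the proof of Theorem \ref{T2}}\label{S8}

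Let $U=(c/\kappa,u)$ be the local solution with the perturbed data, and let $V=U-\bar U$. Then
\begin{equation}\label{nonlin}
\p_tV+Q(\bar U,V)+Q(V,\bar U)=-Q(V,V).
\end{equation}
This can be written as $\p_tV+Q(\bar U,V)=-Q(V,U)$, whose right hand side is of order zero in $V$ once $U$ is regarded as given. So $V$ is supported in $\{r\le r_*(t)\}$. As $\curl u=0$, $V$ is admissible. Its potential $\psi$ satisfies Bernoulli's law
\begin{equation}\label{bern}
\p_t\psi+\bar u\cdot V'+\bar cV^0+\tfrac12|V'|^2+\tfrac\kappa2(V^0)^2=0 .
\end{equation}

\subsection{Norms and the bootstrap assumption}

Let $\Omega$ stand for the rotations $x_i\p_j-x_j\p_i$, acting on $V'$ as Lie derivatives. Then $\Omega\bar U=0$, $\Omega\nabla\psi=\nabla\Omega\psi$, and $\Omega$ obeys the Leibniz rule with respect to $Q$. Set
\[
|V|_k=\sum_{i+|J|\le k}|\nabla^i\Omega^JV|,\qquad \|V\|_k=\big\||V|_k\big\|,\qquad |V|_{-1}=0 .
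\]
The Sobolev inequality on shells of unit width (see \cite{KSS}) gives
\begin{equation}\label{sob}
(1+r)|V|_3\lesssim\|V\|_5,\qquad (1+r)^{1/2}|V|_1\lesssim\big\|(1+r)^{-1/2}|V|_3\big\| .
\end{equation}
Translations and rotations are skew-adjoint and span a Lie algebra. Thus integration by parts gives $\|V\|_k^2\lesssim\|V\|_{k-1}\|V\|_{k+1}$, and therefore
\begin{equation}\label{interp}
\|V\|_k\lesssim\|V\|_0^{1-k/6}\|V\|_6^{k/6},\qquad 0\le k\le6 .
\end{equation}

By the usual $H^6$ energy estimate for \eqref{nonlin}, if $\delta$ is small, the solution exists on $[0,T_0]$ and $\|V\|_6\lesssim\delta$ there. We assume that on an interval $[T_0,T_1]$,
\begin{equation}\label{boot}
\|V(t)\|_5\le\delta_1\tau^{-3},
\end{equation}
where $\delta_1$ is a small constant independent of $\delta$. In particular $c\approx1$. For $t\in[T_0,T_1]$, divide $[T_0,t]$ into the intervals
\[
I_j=[2^jT_0,2^{j+1}T_0]\cap[T_0,t],\qquad\text{and set}\quad \tau_j=\log(2^jT_0).
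\]
There are $O(\log t)$ such intervals, and $\sum_j\tau_j^{-2}\lesssim1$.

\subsection{Higher order $L^2$ estimates}

Fix $i$ and $J$ with $i+|J|\le k\le6$. Let $W=\nabla^i\Omega^JV$, with the potentials $\varphi=\nabla^i\Omega^J\psi$. Apply first $\Omega^J$ and then $\nabla^i$ to \eqref{nonlin}. Besides $\p_tW+Q(U,W)$, three kinds of terms appear:
\begin{itemize}
\item $Q(W,\bar U)$ and $i$ terms of the form $Q(\p_j\bar U,\nabla^{i-1}\Omega^JV)$, to which Lemma \ref{algebra} applies;
\item products of $\nabla^n\bar U$ and $\nabla^{i+1-n}\Omega^JV$ with $2\le n\le i+1$, to which Lemma \ref{high} applies;
\item quadratic terms bounded by $|V|_3|V|_k$, to which \eqref{sob} applies.
\end{itemize}
Thus \eqref{model} holds with $l=i+1$. In the same way, \eqref{bern} gives $\p_t\varphi+u\cdot\nabla\varphi+cW^0=G_0$. The errors satisfy
\begin{equation}\label{errors}
|G|+|G_0|\lesssim\frac{\tau^C|V|_{k-1}+\|V\|_5|V|_k}{1+r}.
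\end{equation}
Define
\[
S_{k,j}=\sup_{I_j}\|V\|_k,\qquad
\mathcal K_{k,j}^2=\sum_{i+|J|\le k}\int_{I_j}\!\int\frac{\widetilde W^2}{1+r}\,dxdt,\qquad S_{-1,j}=\mathcal K_{-1,j}=0 .
\]

\begin{lemma}\label{top}
Under the assumption \eqref{boot} with $\delta_1$ small, there is a constant $C_*$ such that
\[
\mathcal K_{k,j}\lesssim\tau_j^{C_*}S_{k,j}\quad(0\le k\le6),\qquad \|V(t)\|_6\lesssim\delta\tau^{C_*}.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{KSS} with $G_1=G+O(t^{-1}|W|)$. By \eqref{sob}, \eqref{boot} and \eqref{errors},
\[
\mathcal K_{k,j}^2\lesssim\tau_j\big(S_{k,j}^2+\delta_1\tau_j^{-3}\mathcal K_{k,j}^2+\tau_j^C\mathcal K_{k-1,j}\mathcal K_{k,j}\big).
\]
For small $\delta_1$ the middle term is absorbed. Induction on $k$ then gives
\begin{equation}\label{Kk}
\mathcal K_{k,j}\lesssim\tau_j^{1/2}S_{k,j}+\tau_j^CS_{k-1,j},
\end{equation}
and the first assertion follows.

Next, integrate \eqref{EI}. Since $\mathfrak e$ is integrable, Gronwall's inequality and \eqref{errors} show that $\bar S_k=\sup_{[T_0,t]}\|V\|_k$ satisfies
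\[
\bar S_k^2\lesssim\delta^2+\sum_j\big(\delta_1\tau_j^{-3}\mathcal K_{k,j}^2+\tau_j^C\mathcal K_{k-1,j}\mathcal K_{k,j}\big)
\lesssim\delta^2+\delta_1\bar S_k^2+\tau^C\bar S_{k-1}\bar S_k .
\]
Here \eqref{Kk} and $\bar S_{k-1}\le\bar S_k$ have been used, and $\bar S_{-1}=0$. For small $\delta_1$ we get $\bar S_k\lesssim\delta+\tau^C\bar S_{k-1}$. The second assertion follows by induction on $k$.
\end{proof}

\subsection{Closing the bootstrap argument}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\delta_1$ as in Lemma \ref{top}. Let $p=6C_*+18$ and
\[
\mathcal X(t)=\sup_{T_0\le s\le t}(\log s)^p\|V(s)\| .
\]
The field $Q(V,V)$ is admissible, since its vector part is $\frac12\nabla(|V'|^2+\kappa(V^0)^2)$. By the second inequality in \eqref{sob}, Lemma \ref{top} and \eqref{interp},
\[
\int_{I_j}\|Q(V,V)\|\,ds\lesssim\mathcal K_{0,j}\mathcal K_{3,j}\lesssim\tau_j^{2C_*}S_{0,j}^{3/2}S_{6,j}^{1/2}
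\lesssim\delta^{1/2}\tau_j^{3C_*-3p/2}\mathcal X(t)^{3/2}.
\]
Duhamel's formula for \eqref{nonlin} and Proposition \ref{decay} now yield
\[
\mathcal X(t)\lesssim\delta+\delta^{1/2}\mathcal X(t)^{3/2}\sum_j\tau_j^{3C_*-p/2}\lesssim\delta+\delta^{1/2}\mathcal X(t)^{3/2},
\]
because $3C_*-p/2=-9$. The function $\mathcal X$ is continuous and $\mathcal X(T_0)\lesssim\delta$. Hence $\mathcal X\lesssim\delta$ on $[T_0,T_1]$ when $\delta$ is small. By \eqref{interp} and Lemma \ref{top},
\[
\|V(t)\|_5\lesssim\delta\,\tau^{-p/6+C_*}=\delta\tau^{-3}.
\]
All the constants are independent of $T_1$. So for small $\delta_0$, \eqref{boot} is improved by a factor $\frac12$, and it holds as long as the solution exists. Then $c\approx1$, and $U$ and $\nabla U$ are bounded. By \eqref{cont}, the solution is global and smooth. The last estimate is the decay stated in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
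Take $\mu=\min\{\frac12\nu(\gamma,15),\frac1{2(1+\kappa)}\}$. By Section \ref{S2}, Theorem \ref{T1} applies to both densities in \eqref{examples}, and Theorem \ref{T2} applies to the second one. This gives the assertions for $t\ge0$. The map $(\rho,u)(t,x)\mapsto(\rho,-u)(-t,x)$ preserves the equations, the data at rest and the class of perturbations. Thus the assertions also hold for $t\le0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASY} L. Abbrescia, J. Speck, D. Yu, Two global stability theorems for small-data 3D compressible Euler solutions: unique maximal globally hyperbolic developments with gradient-blowup \& smooth global existence in the entire spacetime. arXiv:2609.08158.

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I. Invent. Math. 145 (2001), 597--618.

\bibitem{CEHS} G. Chen, F. A. El-Katri, Y. Hu, Y. Shen, Global solution and singularity formation for the supersonic expanding wave of compressible Euler equations with radial symmetry. arXiv:2404.07830.

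\bibitem{CW} G.-Q. G. Chen, Y. Wang, Global solutions of the compressible Euler equations with large initial data of spherical symmetry and positive far-field density. arXiv:2005.13725.

\bibitem{CM} D. Christodoulou, S. Miao, Compressible flow and Euler's equations. Surveys of Modern Mathematics 9, International Press, 2014.

\bibitem{EK} F. El-Katri, Long-time nonlinear stability of large-amplitude radial rarefactive flows for the multidimensional compressible Euler equations. arXiv:2610.04901.

\bibitem{DR} M. Dafermos, I. Rodnianski, A new physical-space approach to decay for the wave equation with applications to black hole spacetimes. XVIth International Congress on Mathematical Physics, World Scientific, 2010, 421--432.

\bibitem{Gr} M. Grassin, Global smooth solutions to Euler equations for a perfect gas. Indiana Univ. Math. J. 47 (1998), 1397--1432.

\bibitem{HJ} M. Had\v zi\'c, J. Jang, Expanding large global solutions of the equations of compressible fluid mechanics. Invent. Math. 214 (2018), 1205--1266.

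\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems. Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{KSS} M. Keel, H. Smith, C. D. Sogge, Almost global existence for some semilinear wave equations. J. Anal. Math. 87 (2002), 265--279.

\bibitem{KWYY} S. Klainerman, Q. Wang, S. Yang, P. Yu, Inevitable shock formation for 3-D compressible Euler flows. arXiv:2608.09843.

\bibitem{KS} J. Krieger, W. Schlag, Large global solutions for energy supercritical nonlinear wave equations on $\R^{3+1}$. arXiv:1403.2913.

\bibitem{La} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations. J. Math. Phys. 5 (1964), 611--613.

\bibitem{LOY} J. Luk, S.-J. Oh, S. Yang, Solutions to the Einstein-scalar-field system in spherical symmetry with large bounded variation norms. arXiv:1605.03893.

\bibitem{Ma} A. Majda, Compressible fluid flow and systems of conservation laws in several space variables. Applied Mathematical Sciences 53, Springer, 1984.

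\bibitem{MS} J. Metcalfe, C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods. SIAM J. Math. Anal. 38 (2006), 188--209.

\bibitem{MPY} S. Miao, L. Pei, P. Yu, On classical global solutions of nonlinear wave equations with large data. arXiv:1407.4492.

\bibitem{Se} D. Serre, Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible. Ann. Inst. Fourier 47 (1997), 139--153.

\bibitem{Si1} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids. Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{Si2} T. C. Sideris, Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum. Arch. Ration. Mech. Anal. 225 (2017), 141--176.

\bibitem{Wa} Q. Wang, On global dynamics of 3-D irrotational compressible fluids. arXiv:2407.13649.

\bibitem{Yu} D. Yu, Nontrivial global solutions to some quasilinear wave equations in three space dimensions. arXiv:2204.12870.

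\end{thebibliography}

\end{document}
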